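\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\om}{\langle\omega\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A sharp law for general decay]{Moore-Gibson-Thompson and other equations with memory: a sharp law for the general decay of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a class of linear evolution equations with memory that contains the Moore-Gibson-Thompson equation and the standard systems of viscoelasticity. The memory may act on only part of the domain or on only one component. We show that the general decay problem splits into two independent problems. The energy of regular solutions decays like $g(t)+\varrho(t)^2$, where $g$ is the kernel and $\varrho$ is read off from the resolvent of a system without memory. The estimate is two-sided, and no inequality of the form $g'+H(g)\le0$ is assumed. We also give a necessary and sufficient condition for uniform decay. In particular, under the geometric control condition a partially viscoelastic wave decays at the rate of its kernel, while the critical Moore-Gibson-Thompson equation decays like $1/t$ for every admissible kernel.
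\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Moore-Gibson-Thompson (MGT) equation with memory in a heterogeneous medium,
\begin{equation}\label{mgt}
\tau u_{ttt}+\alpha(x)u_{tt}-c^2\Delta u-b\Delta u_t+\int_0^tg(t-s)\dv\big(a(x)\nabla u(s)\big)ds=0,
\end{equation}
and the many models built like the viscoelastic wave equation
\begin{equation}\label{wave}
u_{tt}-\Delta u+\int_0^tg(t-s)\dv\big(a(x)\nabla u(s)\big)ds=0 .
\end{equation}
Both carry Dirichlet conditions on a smooth bounded connected domain $\Omega$, and $\tau,b,c>0$ are constants. The functions $a\not\equiv0$ and $\gamma=\alpha-c^2\tau/b$ are bounded, measurable and nonnegative. They may vanish on most of $\Omega$.

For constant coefficients with $\gamma>0$, Lasiecka and Wang \cite{LW2} proved that the energy inherits the decay of the kernel if $g'+H(g)\le0$ for a suitable convex $H$. Results of this kind are usually obtained one model at a time, and as upper bounds. Our aim is to find the true rate for a general system and a general kernel. We work with
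\begin{equation}\label{S}
V'=\A\big(V-B^*(g*p)\big),\qquad (\partial_t+k)^jp=BV,\qquad V(0)=V_0 .
\end{equation}
Here $k>0$ and $j\in\{0,1\}$. If $j=1$ we also prescribe $p(0)=p_0$, and if $j=0$ we put $p_0=BV_0$.

Equation \eqref{mgt} has this form with $j=1$ (Section \ref{sec:app}). The case $j=0$ contains every equation
$$u''+Au+Ku'-g*D^*Du=0$$
with $A$ self-adjoint and strictly positive, $K\ge0$ bounded, and $D$ bounded on the domain of $A^{1/2}$. One takes $V=(u,u')$ and $BV=Du$. This covers \eqref{wave} as well as plate, Lam\'e, Timoshenko and Bresse systems. The operator $D^*D$ need not be coercive or commute with $A$.

\medskip
{\it Notations:}
\begin{itemize}
\item Functions of $t\ge0$ are extended by zero to $t<0$, and $*$ is convolution in time.
\item $(h\circ p)(t)=\int_0^th(t-s)\|p(t)-p(s)\|^2ds$.
\item $\hat f$ is the Laplace transform, $\|\cdot\|_2$ is the norm of $L^2$ in time, and $\om=(1+\omega^2)^{1/2}$.
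\item $C,c_0$ are positive constants independent of time and of the solution. We write $X\asymp X'$ if $c_0X\le X'\le CX$.
\item A positive nonincreasing function $\psi$ on $[0,\infty)$ is \emph{doubling} if $\psi(t/2)\le C\psi(t)$.
\end{itemize}

\subsection{Main results}

\begin{assumption}\label{ass}
Let $\cH$ and $Y$ be complex Hilbert spaces.
\begin{enumerate}
\item $\A$ generates a contraction semigroup on $\cH$ and has a bounded inverse. The operator $B:\cH\to Y$ is bounded and nonzero.
\item $g\in W^{1+j,1}(\mathbb R_+)$ is nonincreasing and not identically zero, and
$$\kappa:=k^{-j}\|B\|^2\int_0^\infty g<1 .$$
\item If $j=1$, then $g''\ge\lambda g'$ for some $\lambda<k$.
\end{enumerate}
\end{assumption}

We call such kernels \emph{admissible}. Condition (3) comes from \cite{CLP} and holds for every convex kernel. Put $h=g$ if $j=0$ and $h=kg-g'$ if $j=1$. The mechanical energy, the energy, and the norm of regular data are
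$$e=\|V\|^2+\|p\|^2,\qquad E=e+h\circ p,\qquad N=\|\A V_0\|+\|p_0\| .$$
The decay of regular solutions is measured by
$$E_*(t)=\sup\{E(t):N\le1\}.$$

The system will enter through one operator, which contains no memory:
$$P(\omega)=i\omega-\A+d(\omega)B^*B,\qquad d(\omega)=\Big(\frac{g(0)}{1+i\omega}\Big)^j,\qquad\omega\in\mathbb R .$$
With $\|P(\omega)^{-1}\|=\infty$ when $P(\omega)$ is not invertible, set
$$M(R)=\max\Big\{1,\sup_{|\omega|\le R}\|P(\omega)^{-1}\|\Big\},\qquad
\varrho(t)=\inf\Big(\{1\}\cup\{1/R:\ R\ge1,\ M(R)\le t\}\Big).$$
Thus $\varrho$ is the reciprocal of the inverse function of $M$. For instance, $M\asymp R^\sigma$ gives $\varrho\asymp t^{-1/\sigma}$ for large $t$. If $j=0$, then $M$ does not depend on the kernel, and it is bounded exactly when $\A-B^*B$ generates an exponentially stable semigroup. If $j=1$, it depends on the kernel only through $g(0)$.

\begin{theorem}[Uniform decay]\label{T1}
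Let Assumption \ref{ass} hold.
\begin{enumerate}
\item The ratio $E(t)/E(0)$ tends to zero uniformly over all nonzero solutions if and only if $M$ is bounded.
\item Let $M$ be bounded. For every doubling $\psi\ge g$ we have $E(t)\le C\psi(t)E(0)$. For every positive, integrable, log-convex $y\ge g$ and every $\beta\in(0,1)$ there are $C,\delta>0$ with
$$E(t)\le C\big(y(\beta t)+e^{-\delta t}\big)E(0).$$
\item Whether or not $M$ is bounded, $E(t)\ge c_0\,g(t)\int_0^t\|p(s)\|^2ds$.
\end{enumerate}
\end{theorem}

\begin{theorem}[General decay]\label{T2}
Let Assumption \ref{ass} hold. Then
$$E_*(t)\ge c_0\big(g(t)+\varrho(Ct)^2\big),\qquad t\ge1,$$
and $E_*\le C\psi$ for every doubling $\psi\ge g+\varrho^2$. In particular, if $g+\varrho^2$ is comparable to a doubling function, then
$$E_*(t)\asymp g(t)+\varrho(t)^2,\qquad t\ge1 .$$
\end{theorem}

It follows that a system has to be studied for one kernel only, for instance an exponential one.

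\begin{corollary}[Change of kernel]\label{C1}
Let $g_1$ and $g$ be admissible, with $g_1(0)=g(0)$ if $j=1$. Uniform decay holds for $g$ if and only if it holds for $g_1$. If $E_*\le C\psi_1$ for the kernel $g_1$, and $g\le\psi$, with $\psi_1$ and $\psi$ doubling, then $E_*\le C(\psi_1+\psi)$ for the kernel $g$.
\end{corollary}

\begin{remark}
If $H$ is convex and increasing with $H(0)=0$, positive solutions of $y'+H(y)=0$ are log-convex, because $H(y)/y$ is nondecreasing in $y$. So Theorem \ref{T1} allows the comparison functions of \cite{LW2}. It asks only for $g\le y$ and $y\in L^1$, and the dilation $\beta$ may be as close to $1$ as we wish. Kernels with flat parts, and borderline kernels such as $(2+t)^{-1}\log^{-2}(2+t)$, are included.
\end{remark}

\begin{remark}
Either term in Theorem \ref{T2} can dominate. Consider $u''+Au-g*A^\theta u=0$, where $A$ is the Dirichlet Laplacian and $0\le\theta<1$. Splitting $P(\omega)$ into $2\times2$ blocks gives $M\asymp R^{2-2\theta}$. If $g\asymp(1+t)^{-r}$ with $r>1$, then $E_*\asymp t^{-\min\{r,\,1/(1-\theta)\}}$.
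\end{remark}

\subsection{Background}

Without memory, the MGT equation is exponentially stable for constant $\gamma>0$ and conserves an energy for $\gamma=0$ \cite{KLM}. Memory was introduced in \cite{LW1}. General rates were obtained in \cite{LW2} by the ODE method of \cite{LT}. Conti, Liverani and Pata \cite{CLP} proved exponential decay from an exponential bound on $g$ alone. In the critical case, exponential stability fails for unbounded operators \cite{DLP}. Nicaise and Bounadja \cite{NB} found polynomial rates there, in part by comparing the resolvent with that of a wave equation with friction. That comparison is the nearest predecessor of ours for \eqref{mgt}.

For second order equations, the assumptions on the kernel were gradually weakened in \cite{JLX,Mus,CP}, among many other works. It has long been known that a slowly decaying kernel prevents exponential decay even when friction is present \cite{FP}. Localized memory was studied in \cite{CO}, with friction acting where the memory does not. Gagnon \cite{Gag} recently proved exponential stability for localized memory without friction. Two-sided transfer results have appeared for completely monotone memory \cite{CM} and for weighted infinite histories \cite{Bom}. For the general theory of Volterra equations we refer to \cite{Pr}.

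When the damping is weak or some rays are trapped, sharp rates normally come from Tauberian theorems for semigroups \cite{BD,BT,RSS}. These do not apply directly to slowly decaying kernels, since the Laplace transform of such a kernel has limited smoothness on the imaginary axis. Theorem \ref{T2} is a substitute for them, and to our knowledge it is new. As an illustration of Corollary \ref{C1}, the exponential decay proved in \cite{ABMR} for the Timoshenko system with equal wave speeds and an exponential kernel now yields Theorem \ref{T1}(2) for every admissible kernel.

Several tools are borrowed. The energy in Lemma \ref{L1} is of the type used in \cite{Daf,DLP}. Combining a time cutoff with a resolvent bound and Plancherel's theorem is an idea from \cite{BZ}. Inequalities like Proposition \ref{P1} appear in \cite{CPSST}, and Lemma \ref{L4} parallels the lower bound in \cite{BD}. The main new step is Lemma \ref{L3}, which replaces the convexity arguments of the general decay literature.

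We do not treat singular kernels, boundary memory, a nonzero past history, or nonlinear terms. In \cite{LW2} a smallness condition on $g(0)$ takes the place of Assumption \ref{ass}(3); we do not pursue that variant.

\subsection{Results for MGT and for waves}

We say that a function $w\ge0$ is \emph{locally positive} if $w\ge c_0$ on the support of some nonzero real $\phi\in C^\infty(\overline\Omega)$. We say that $w$ \emph{controls} $\Omega$ if, moreover, $\{\phi\ne0\}$ satisfies the geometric control condition of \cite{BLR}. That is, $\partial\Omega$ has no contact of infinite order with its tangents, and every generalized geodesic of some fixed length meets this set. No regularity of $w$ is required.

\begin{theorem}[Waves]\label{T3}
Consider \eqref{wave} with $V=(u,u_t)$ and $p=\sqrt a\nabla u$. Let $g\in W^{1,1}(\mathbb R_+)$ be nonincreasing, with $0<\|a\|_\infty\int_0^\infty g<1$.
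\begin{enumerate}
\item If $a$ controls $\Omega$, the estimates of Theorem \ref{T1}(2),(3) hold.
\item If $a$ is locally positive, then $E_*(t)\le C\log^{-2}(2+t)$.
\end{enumerate}
\end{theorem}

For \eqref{mgt} with data $(u_0,u_1,u_2)\in H_0^1\times H_0^1\times L^2$, put
\begin{gather*}
F=\|u_{tt}\|^2+\|\nabla u_t\|^2+\|\nabla u\|^2+(g-g')\circ(\sqrt a\nabla u),\\
N_1=\|\nabla u_0\|+\|\Delta(bu_1+c^2u_0)\|+\|u_2\|_{H_0^1}.
\end{gather*}

\begin{theorem}[MGT]\label{T4}
Let $g\in W^{2,1}(\mathbb R_+)$ be nonincreasing, with $0<\|a\|_\infty\int_0^\infty g<c^2$ and $g''\ge\lambda g'$ for some $\lambda<c^2/b$.
\begin{enumerate}
\item If $\gamma$ controls $\Omega$, the estimates of Theorem \ref{T1}(2),(3) hold for $F$, with $p=\sqrt a\nabla u$.
\item If $a$ controls $\Omega$, then $F(t)\le CN_1^2/(1+t)$. If also $\gamma\equiv0$, then $\sup_{N_1\le1}F(t)\asymp1/t$ for $t\ge1$, whatever the kernel.
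\item If $a$ or $\gamma$ is locally positive, then $F(t)\le CN_1^2\log^{-2}(2+t)$.
\end{enumerate}
\end{theorem}

\section{Proofs}

\begin{remark}[On existence]
Put $Q(s)=(s+k)^j$, $q=g*p$ and $U=V-B^*q$. Then \eqref{S} becomes
\begin{equation}\label{Ueq}
U'=\A U-B^*q',\qquad Q(\partial_t)p=BU+BB^*q,\qquad U(0)=V_0,
\end{equation}
where $q'=g(0)p+g'*p$. By Duhamel's formula this is a linear Volterra system in which only bounded operators appear. Picard iteration gives a unique global continuous solution, and this is what we mean by a solution. Note that $p\in C^j$ and $q\in C^{1+j}$.
\end{remark}

We first derive the energy inequality. Next we show that on a long time interval the mean mechanical energy is a small fraction of the earlier total energy. Iterating this estimate gives the upper bounds. The lower bounds and the applications come last.

\subsection{Energy inequality}

{\bf Step} I. {\it The dissipation.} Let $\mu=-h'$. If $j=1$, then $\mu\ge(k-\lambda)|g'|$ and $g''=\mu+kg'$. So in both cases $h$ is nonincreasing and integrable, and
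\begin{equation}\label{hg}
k^jg\le h,\qquad h(t+1)\le\int_t^{t+1}h\le Cg(t).
\end{equation}
Define
$$\D(t)=\int_0^\infty\mu(s)\|p(t)-p(t-s)\|^2ds .$$
The functions $q'$, $(h*p)'$ and, if $j=1$, $q''-g(0)p'$ are the integrals of $p(t)-p(t-s)$ against $-g'$, $\mu$ and $-g''$ respectively. Each of these weights is bounded in modulus by $C\mu$. Hence
\begin{equation}\label{diss}
\|q'\|^2+\|(h*p)'\|^2\le C\D,\qquad\text{and}\qquad \|q''-g(0)p'\|^2\le C\D\ \text{ if }j=1 .
\end{equation}

Fix $\omega_0\in(0,1]$ such that $(s-\A)^{-1}$ is uniformly bounded for $|s|\le2\omega_0$. Fix $\ell\ge1$ with $\int_0^\ell\mu>0$. By continuity and the Riemann-Lebesgue lemma,
\begin{equation}\label{m}
m(\omega):=\int_0^\infty\mu(s)(1-\cos\omega s)ds\ge\int_0^\ell\mu(s)(1-\cos\omega s)ds\ge c_0,\qquad|\omega|\ge\omega_0 .
\end{equation}

{\bf Step} II. {\it The natural energy.} Let
\begin{gather*}
J(t)=\int_0^\infty|g'(s)|\,\|p(t)-p(t-s)\|^2ds,\\
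\E=\|U\|^2+k^jg*\|p\|^2-\|B^*q\|^2+jJ .
\end{gather*}

\begin{lemma}\label{L1}
We have $\|U\|^2\le\E\asymp E\asymp e+h*\|p\|^2$, and
$$\E(T)+\int_t^T\D\le\E(t),\qquad 0\le t\le T .$$
\end{lemma}

\begin{proof}
Since $\A$ is dissipative, \eqref{Ueq} gives, in integrated form,
$$\frac d{dt}\|U\|^2\le-2\re(q',BU)=-2\re(q',Q(\partial_t)p)+\frac d{dt}\|B^*q\|^2 .$$
Expanding the square in $\D$ shows that
$$2\re((h*p)',p)=(h*\|p\|^2)'+\D .$$
This proves the inequality for $j=0$. For $j=1$ we have $(h*p)'=kq'-q''+g(0)p'$, so
\begin{align*}
2\re(q',p'+kp)&=\frac d{dt}\big[2\re(q',p)-g(0)\|p\|^2\big]+2\re((h*p)',p)\\
&=\frac d{dt}\big[J+k\,g*\|p\|^2\big]+\D ,
\end{align*}
which proves it in this case too.

By the Cauchy-Schwarz inequality, $\|B^*q\|^2\le\kappa k^jg*\|p\|^2$. Therefore $\E\ge\|U\|^2$ and $\E\asymp\|V\|^2+g*\|p\|^2+jJ$. If $j=1$, integrate
$$\|p(t)\|^2\le2\|p(t)-p(t-s)\|^2+2\|p(t-s)\|^2$$
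against the nonzero weight $\min\{g,|g'|\}$ to get $\|p\|^2\le C(J+g*\|p\|^2)$. The equivalences now follow from the triangle inequality.
\end{proof}

{\bf Step} III. {\it Two global bounds.} For $\re s\ge0$ let $\Gamma=\hat g/Q$. Then $\|\Gamma BB^*\|\le\kappa$, so we may define
$$Z(s)=s\Gamma(I-\Gamma BB^*)^{-1},\qquad P_g(s)=s-\A+B^*Z(s)B .$$
The kernel whose transform is $\Gamma BB^*$ has $L^1$ norm $\kappa$, and $s\hat g=g(0)+\widehat{g'}$. By the Neumann series, $Z$ is the transform of a finite measure, and so is $sZ$ if $j=1$.

One checks that $\re(i\omega\Gamma(i\omega))=m(\omega)/|Q(i\omega)|^2$. For $j=1$ this uses $\hat h=(k-s)\hat g+g(0)$. Hence, for $0\le x\le\|B\|^2$, the bounded analytic function $s\Gamma/(1-x\Gamma)$ has real part
$$\frac{m(\omega)}{|Q|^2|1-x\Gamma|^2}\ge\frac{m(\omega)}{4|Q|^2}\qquad\text{at }s=i\omega .$$
Likewise $s\hat h$ is bounded and analytic, with real part $m(\omega)$ at $s=i\omega$. The Poisson formula, \eqref{m} and the spectral theorem for $BB^*$ give $\re Z\ge0$ and
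\begin{equation}\label{pos}
\re Z(s)\ge c_0\om^{-2j},\quad\re(s\hat h)\ge c_0\qquad(s=\epsilon+i\omega,\ 0<\epsilon\le1,\ |\omega|\ge\omega_0).
\end{equation}
In the same region,
\begin{equation}\label{Zd}
\|Z(s)-d(\omega)\|\le C\om^{-2j}.
\end{equation}
This is clear for $j=0$. For $j=1$ it follows from $s\hat g=g(0)+O(\om^{-1})$ and $\Gamma=O(\om^{-2})$.

Solutions are bounded by Lemma \ref{L1}. Transforming \eqref{Ueq} gives, for $\re s>0$,
\begin{equation}\label{lap}
(Q-\hat gBB^*)\hat p=B\hat U+jp_0,\qquad P_g(s)\hat U=V_0-jB^*Zp_0 .
\end{equation}
The operator $P_g(s)$ is invertible by Proposition \ref{P1}.

\begin{lemma}\label{L2}
We have $\|p\|_2^2\le CE(0)$. If $N<\infty$, then $\sup_t\|U'(t)\|\le CN$.
\end{lemma}

\begin{proof}
Work on the line $s=\epsilon+i\omega$, where $0<\epsilon\le\omega_0$. By \eqref{diss} and Lemma \ref{L1}, the functions $\widehat{q'}$ and $s\hat h\hat p$ have $L^2(d\omega)$ norms at most $CE(0)^{1/2}$. For $|\omega|\ge\omega_0$, \eqref{pos} gives $\|\hat p\|\le C\|s\hat h\hat p\|$. For $|\omega|\le\omega_0$, use \eqref{lap} and $(s-\A)\hat U=V_0-B^*\widehat{q'}$ to get
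$$\|\hat p\|\le C(\|V_0\|+\|p_0\|+\|\widehat{q'}\|).$$
Plancherel's theorem and the limit $\epsilon\to0$ prove the first claim.

Let $S(t)V_0=U(t)$ for the solution with $jp_0=0$. Then $S$ is bounded and strongly continuous, with transform $P_g^{-1}$. For general regular data, \eqref{lap} gives
$$s\hat U-V_0=P_g(s)^{-1}\big[\A V_0-B^*ZBV_0-jB^*sZp_0\big].$$
The bracket is the transform of a measure of total variation at most $CN$. So $U'$ is the convolution of $S$ with this measure.
\end{proof}

\subsection{An averaged decay estimate}

\begin{lemma}\label{L3}
For every $\eta>0$ there is $K\ge1$ such that, whenever $t\ge0$, $R\ge1$ and $L\ge KM(R)$,
\begin{equation}\label{key}
\frac1L\int_{t+2L}^{t+4L}e\le\eta\,\E(t)+CR^{-2}N^2 .
\end{equation}
If $M$ is bounded and $L\ge K\sup M$, then \eqref{key} holds for all solutions without the last term.
\end{lemma}

\begin{proof}
Assume $L\ge\ell$ and write $M=M(R)$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $[t+2L,t+4L]$, supported in $[t+L,t+5L]$, and with $|\chi'|\le1/L$. By Lemma \ref{L1}, the quantities $e$, $\|U\|^2$, $\|q\|^2$ and $g*\|p\|^2$ are at most $C\E(t)$ on $[t,\infty)$, and $\int_t^\infty\D\le\E(t)$. In this proof transforms are evaluated at $i\omega$, and constants are independent of $L$ and $R$.

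\medskip
{\bf Step 1: The dissipation controls nonzero frequencies.}
Write
$$(\chi p)(\sigma)-(\chi p)(\sigma-s)=\chi(\sigma)\big(p(\sigma)-p(\sigma-s)\big)+\big(\chi(\sigma)-\chi(\sigma-s)\big)p(\sigma-s).$$
For $s\le\ell$, the last term involves $p$ only on $[t,t+5L]$, with a factor at most $\ell/L$. Hence
$$\int_0^\ell\mu(s)\|\chi p-(\chi p)(\cdot-s)\|_2^2\,ds\le C\E(t).$$
Also $\|(\chi q)'\|_2^2\le C\E(t)$ by \eqref{diss}. Plancherel's theorem and \eqref{m} give
\begin{equation}\label{hf}
\int_{|\omega|\ge\omega_0}\big(\|\widehat{\chi p}\|^2+\|\widehat{\chi q}\|^2\big)d\omega\le C\E(t).
\end{equation}

{\bf Step 2: Estimate of $W=\chi U$.}
By \eqref{Ueq}, $\hat W$ lies in the domain of $\A$ and
$$(i\omega-\A)\hat W=\widehat{\chi'U}-B^*\widehat{\chi q'} .$$
Here $\|\chi'U\|_2^2\le C\E(t)/L$ and $\|\chi q'\|_2^2\le C\E(t)$. So the frequencies $|\omega|\le\omega_0$ contribute at most $C\E(t)$ to $\|W\|_2^2$.

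For $\omega_0\le|\omega|\le R$, add $dB^*B\hat W$ to both sides:
$$P(\omega)\hat W=\widehat{\chi'U}+(1+i\omega)^{-j}B^*\hat f,\qquad f=g(0)^jBW-(1+\partial_t)^j(\chi q').$$
The second equation in \eqref{Ueq} gives
\begin{align*}
f&=\chi p-BB^*\chi q-\chi q'&&(j=0),\\
f&=g(0)\big(k\chi p-BB^*\chi q\big)-(\chi+\chi')q'-\chi\big(q''-g(0)p'\big)&&(j=1).
\end{align*}
By \eqref{diss} and \eqref{hf}, $\int_{|\omega|\ge\omega_0}\|\hat f\|^2d\omega\le C\E(t)$. Since $\re d=g(0)^j\om^{-2j}$, Proposition \ref{P1} gives $\|P(\omega)^{-1}B^*\|^2\le CM\om^{2j}$. Thus
$$\|\hat W\|^2\le2M^2\|\widehat{\chi'U}\|^2+CM\|\hat f\|^2 ,$$
and these frequencies contribute at most $C(M^2/L+M)\E(t)$.

By Lemma \ref{L2}, the frequencies $|\omega|>R$ contribute at most $R^{-2}\|W'\|_2^2\le CLR^{-2}N^2$. If $M$ is bounded we take $R=\infty$, and this term is absent. Since $L\ge M\ge1$, we conclude that
\begin{equation}\label{W}
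\|W\|_2^2\le CM\E(t)+CLR^{-2}N^2 .
\end{equation}

{\bf Step 3: Return to $V$ and $p$.}
Let $r=\chi q-g*(\chi p)$. Then
$$Q(\partial_t)(\chi p)-BB^*g*(\chi p)=BW+j\chi'p+BB^*r .$$
The symbol $Q-\hat gBB^*$ has a uniformly bounded inverse because $\kappa<1$. Moreover $\chi V=W+B^*(g*(\chi p)+r)$. Therefore
\begin{equation}\label{back}
\int\chi^2e\le C\big(\|W\|_2^2+\E(t)/L+\|r\|_2^2\big).
\end{equation}
It remains to estimate
$$r(\sigma)=\int_0^\infty g(s)\big(\chi(\sigma)-\chi(\sigma-s)\big)p(\sigma-s)ds .$$
Let $\vartheta(L)=\int_0^\infty g(s)\min\{1,s/L\}ds$, which tends to zero as $L\to\infty$. The part $s\le L$ of $r$ has $L^2$ norm at most $\vartheta(L)\|p\|_{L^2(t,t+5L)}$. In the part $s>L$, the term containing $\chi(\sigma-s)$ has $L^2$ norm at most $\vartheta(L)\|\chi p\|_2$. The term containing $\chi(\sigma)$ has squared norm at most $\chi(\sigma)^2\vartheta(L)(g*\|p\|^2)(\sigma)$ at each point. Altogether
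$$\|r\|_2^2\le C\vartheta(L)L\,\E(t).$$
With \eqref{W} and \eqref{back}, this gives
$$\frac1L\int\chi^2e\le C\Big(\frac ML+\vartheta(L)\Big)\E(t)+CR^{-2}N^2 .$$
Choose $K\ge\ell$ with $C(1/K+\vartheta(K))\le\eta$.
\end{proof}

\subsection{Iteration and the upper bounds}

By Lemma \ref{L1} there is $C_1$, independent of $L$, such that
\begin{equation}\label{avg}
\E(T)\le\frac1L\int_{T-L}^T\E\le\frac{C_1}L\int_{T-L}^T\big(e+h*e\big),\qquad T\ge L .
\end{equation}
The same holds with $h*\|p\|^2$ in place of $h*e$.

\medskip
{\bf Doubling rates.}
Take $L=T/8$ and split $h*\|p\|^2$ at the lag $L$. By Lemma \ref{L2},
$$\E(T)\le\frac{C_2}L\int_{T-2L}^Te+Ch(L)E(0).$$
Apply Lemma \ref{L3} with $t=T/2$, and take the infimum over all $R\ge1$ with $M(R)\le T/(8K)$. This gives
\begin{equation}\label{rec}
\E(T)\le C_2\eta\,\E(T/2)+C\Big(h\Big(\frac T8\Big)+\varrho\Big(\frac T{8K}\Big)^2\Big)N^2 .
\end{equation}
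If there is no such $R$, then \eqref{rec} is trivial, because $\varrho(T/(8K))=1$ and $\E\le CN^2$.

Let $\psi\ge g+\varrho^2$ be doubling, with $\psi(t/2)\le C_3\psi(t)$. Fix $\eta=1/(2C_2C_3)$, which fixes $K$. By \eqref{hg} and the doubling property, the last term of \eqref{rec} is at most $C\psi(T)N^2$. Hence
$$\sup_{[0,T]}\frac\E\psi\le\frac12\sup_{[0,T]}\frac\E\psi+CN^2 .$$
The supremum is finite, so $\E\le C\psi N^2$. This is the upper bound in Theorem \ref{T2}.

If $M$ is bounded and $T\ge8K\sup M$, then \eqref{rec} holds with $Ch(T/8)E(0)$ as its last term. The same argument gives $\E\le C\psi E(0)$ for every doubling $\psi\ge g$. Every admissible kernel satisfies
\begin{equation}\label{1t}
g(t)\le C/(1+t),
\end{equation}
since it is nonincreasing and integrable. So the decay is uniform. This proves sufficiency in Theorem \ref{T1}(1) and the first claim of Theorem \ref{T1}(2).

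\medskip
{\bf Log-convex rates.}
Let $M$ be bounded, and let $y$ and $\beta$ be as in Theorem \ref{T1}(2). Log-convexity gives $y(t-1)\le Cy(t)$ for $t\ge1$, so $h\le C_4y$ by \eqref{hg}. Put $\Lambda=\|y\|_{L^1}/(1-\beta)$, and choose $\eta$ with
$$C_1\eta(1+C_4\Lambda)\le\tfrac14 .$$
Fix $L=K\sup M$, and let $x(T)=L^{-1}\int_{T-L}^Te$. From now on constants may depend on $L$.

By \eqref{avg}, $\E\le C_1(x+h*x)$ on $[L,\infty)$. By Lemma \ref{L3}, $x(T)\le\eta\E(T-4L)$ for $T\ge4L$. On $[0,5L]$ we have $x\le CE(0)\,y$. Writing $\delta_t$ for the Dirac mass at $t$, we obtain the renewal inequality
$$x\le CE(0)\,y+\nu*x,\qquad\nu=C_1\eta\,\delta_{4L}*(\delta_0+C_4y).$$
Since $\nu$ is supported in $[4L,\infty)$, its iteration terminates on every bounded interval. Thus, on $[L,\infty)$,
$$\E\le CE(0)\sum_{n\ge0}(C_1\eta)^n\,\delta_{4nL}*(\delta_0+C_4y)^{*(n+1)}*y .$$
The binomial formula and Proposition \ref{P2} give
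$$\big((\delta_0+C_4y)^{*(n+1)}*y\big)(t)\le(n+2)(1+C_4\Lambda)^{n+1}y(\beta t).$$
Therefore
$$\E(T)\le CE(0)\sum_{4nL\le T}2^{-n}y\big(\beta(T-4nL)\big).$$
The terms with $4nL\le(1-\beta)T$ add up to at most $2y(\beta^2T)$. The others add up to at most $Ce^{-\delta T}$. Since $\beta<1$ is arbitrary, Theorem \ref{T1}(2) is proved.

\subsection{Lower bounds}

Lemma \ref{L1} and the monotonicity of $g$ give
$$E(t)\ge c_0(g*\|p\|^2)(t)\ge c_0g(t)\int_0^t\|p\|^2 ,$$
which is Theorem \ref{T1}(3). Taking regular data with $BV_0\ne0$, we get $E_*(t)\ge c_0g(t)$ for $t\ge1$.

For the other term, note first that
\begin{equation}\label{low}
\sup_{|\omega|\le\omega_0}\|P(\omega)^{-1}\|<\infty .
\end{equation}
Indeed, let $G=P(\omega)V$ with $|\omega|\le\omega_0$. Then $\|V\|\le C(\|G\|+\|BV\|)$ by the choice of $\omega_0$, and $\|BV\|^2\le C\|G\|\|V\|$ by Proposition \ref{P1}.

\begin{lemma}\label{L4}
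There is $K_0$ with the following property. If $t\ge1$ and $\|P(\omega)^{-1}\|>4K_0t$, then some solution with $jp_0=0$ satisfies
$$\E(0)=1,\qquad N\le C\om,\qquad\E(t)\ge\tfrac1{16}.$$
\end{lemma}

\begin{proof}
If $K_0$ is large, then $|\omega|\ge\omega_0$ by \eqref{low}. Put $\epsilon=1/(4t)$ and $s=\epsilon+i\omega$. By Proposition \ref{P1} there is a unit vector $V_0$ such that $G=P(\omega)V_0$ satisfies $\|G\|\le\epsilon/K_0$, and then
$$\|BV_0\|^2\le C\om^{2j}\epsilon/K_0 .$$
The solution with this $V_0$ and with $jp_0=0$ has $\E(0)=1$ and $N\le C\om$. By \eqref{lap}, $\hat U(s)=P_g(s)^{-1}V_0$, so
$$V_0=\epsilon\hat U(s)+P_g(s)^{-1}G+P_g(s)^{-1}B^*\big(Z(s)-d(\omega)\big)BV_0 .$$
Proposition \ref{P1} and \eqref{pos} give
$$\|P_g(s)^{-1}\|\le1/\epsilon,\qquad\|P_g(s)^{-1}B^*\|^2\le C\om^{2j}/\epsilon .$$
By \eqref{Zd}, the last two terms in the formula for $V_0$ have total norm at most $K_0^{-1}+CK_0^{-1/2}$. This is at most $1/2$ for large $K_0$. Since $\E$ is nonincreasing,
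$$\frac12\le\epsilon\|\hat U(s)\|\le\epsilon\int_0^\infty e^{-\epsilon\sigma}\E(\sigma)^{1/2}d\sigma\le\frac14+\E(t)^{1/2}.\qedhere$$
\end{proof}

If $M$ is unbounded, Lemma \ref{L4} applies for every $t\ge1$, so there is no uniform decay. This completes the proof of Theorem \ref{T1}.

Next let $t\ge1$ and $\varrho(4K_0t)>0$, and put $R=2/\varrho(4K_0t)$. Then $M(R)>4K_0t$, so Lemma \ref{L4} applies at some $|\omega|\le R$. It gives $E_*(t)\ge c_0R^{-2}$, which completes the proof of Theorem \ref{T2}.

In Corollary \ref{C1} the two kernels have the same $M$ and the same $\varrho$. The first claim is therefore Theorem \ref{T1}(1). For the second, the lower bound of Theorem \ref{T2} for $g_1$ gives $\varrho^2\le C\psi_1$, and we then apply the upper bound for $g$.

\subsection{Waves and MGT}\label{sec:app}

Let $\A_0(z,v)=(v,\Delta z)$ on $H_0^1\times L^2$, and let $\phi\in C^\infty(\overline\Omega)$ be real and nonzero. We use the following known facts. The generator $(z,v)\mapsto(v,\Delta z-\phi^2v)$ has no imaginary spectrum, and its resolvent at $i\omega$ has norm at most $K_\phi(\omega)=Ce^{C|\omega|}$ \cite{Leb}. Under the geometric control condition $K_\phi$ can be taken constant \cite{BLR,Leb}. Consequently, if $X=(X_1,X_2)=(i\omega-\A_0)(z,v)$, then
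\begin{equation}\label{haut}
\|(z,v)\|\le CK_\phi(\omega)\big(\|X\|+\|\phi v\|\big).
\end{equation}

Multiply $i\omega v-\Delta z=X_2$ by $\phi^2\bar v$ and use $\nabla v=i\omega\nabla z-\nabla X_1$. This gives
$$|\omega|\|\phi v\|^2\le|\omega|\|\phi\nabla z\|^2+\|\phi\nabla z\|\|\phi\nabla X_1\|+\big(\|\phi X_2\|+2\|\nabla\phi\cdot\nabla z\|\big)\|\phi v\| .$$
So if $a\ge c_0$ on the support of $\phi$ and $|\omega|\ge\omega_0$, then
\begin{equation}\label{cacc}
\|\phi v\|\le C\big(\|\sqrt a\nabla z\|+\|X\|\big).
\end{equation}
By \eqref{low}, only the frequencies $|\omega|\ge\omega_0$ need to be considered below.

\begin{proof}[Proof of Theorem \ref{T3}]
Take $j=0$, $\A=\A_0$ and $B(z,v)=\sqrt a\nabla z$, so that $\|B\|^2\le\|a\|_\infty$. If $G=P(\omega)V$, then $\|BV\|^2\le\|G\|\|V\|$ and $X=G-B^*BV$. By \eqref{haut} and \eqref{cacc},
$$\|V\|\le CK_\phi\big(\|G\|+(\|G\|\|V\|)^{1/2}\big),$$
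so $\|P(\omega)^{-1}\|\le CK_\phi(\omega)^2$. In case (1), $M$ is bounded and Theorem \ref{T1} applies. In case (2), $\varrho(t)\le C/\log(2+t)$, and we use Theorem \ref{T2} with \eqref{1t}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
After rescaling time we may assume $\tau=b=1$. Put $k=c^2$ and $z=u_t+ku$. Then \eqref{mgt} reads
$$z_{tt}+\gamma u_{tt}-\Delta z+g*\dv(a\nabla u)=0 .$$
Let $V=(z,v,\xi)=(z,z_t,\sqrt\gamma\,u_t)$ in $H_0^1\times L^2\times L^2$, with squared norm $\|\nabla z\|^2+\|v\|^2+k\|\xi\|^2$. Let $p=\sqrt a\nabla u$. We obtain \eqref{S} with $j=1$ and
$$\A V=(v,\ \Delta z-\sqrt\gamma\,w,\ w),\qquad w=\sqrt\gamma\,v-k\xi,\qquad BV=\sqrt a\nabla z .$$
The operator $\A$ is a bounded perturbation of a skew-adjoint operator. It has a bounded inverse, and $\re(\A V,V)=-\|w\|^2$. So Assumption \ref{ass} holds.

We have $F\asymp E+\|\nabla u\|^2$ and $N\le CN_1$. Write $u=e^{-kt}u_0+e^{-k\cdot}*z$ and split the integral at $\beta t$, where $0<\beta<1$. This gives
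$$F(t)\le C\big(E(\beta t)+e^{-2k(1-\beta)t}F(0)\big).$$
It therefore suffices to estimate $M$.

Let $G=P(\omega)V$. Taking the real part of $(G,V)$, we find
$$\|w\|^2+g(0)\om^{-2}\|BV\|^2\le\|G\|\|V\| .$$
Put $I=\|G\|+(\|G\|\|V\|)^{1/2}$. The third component of $G=P(\omega)V$ is $i\omega\xi-w=G_3$. Hence $\|\xi\|+\|\sqrt\gamma\,v\|\le CI$. Since $|d(\omega)|\le C\om^{-1}$, the first two components give $\|X\|\le CI$.

If $\gamma\ge c_0$ on the support of $\phi$, then \eqref{haut} yields $\|V\|\le CK_\phi I$, so $\|P(\omega)^{-1}\|\le CK_\phi^2$. If $a\ge c_0$ on the support of $\phi$, then \eqref{haut} and \eqref{cacc} yield $\|V\|\le CK_\phi\om I$, so $\|P(\omega)^{-1}\|\le CK_\phi^2\om^2$. Theorems \ref{T1} and \ref{T2}, with \eqref{1t}, now give (1), (3) and the upper bound in (2).

Finally let $\gamma\equiv0$. We drop the component $\xi$, so that $\A=\A_0$. By Weyl's law, for large $R$ the operator $\A_0$ has an eigenvalue $i\omega_1$ with $R/3\le\omega_1\le R/2$. The skew-adjoint operator $\A_0-i\im d(\omega_1)B^*B$ then has an eigenvalue $i\omega$ with $|\omega-\omega_1|\le C/R$. A corresponding unit eigenvector $V$ satisfies
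$$\|P(\omega)V\|\le\|B\|^2\,|d(\omega)-i\im d(\omega_1)|\le CR^{-2}.$$
Thus $M(R)\ge c_0R^2$. Lemma \ref{L4}, with $R$ a large multiple of $\sqrt t$, gives a solution with $p_0=0$ and $E(t)\ge c_0N^2/t$. It corresponds to MGT data with $u_0=0$, for which $N_1\asymp N$. Taking real or imaginary parts gives a real solution with the same property. This is the lower bound in (2).
\end{proof}

\section{Appendix}

\begin{proposition}[Dissipative feedback]\label{P1}
Let $T$ be a bounded operator on $Y$ with $\re T\ge\delta\ge0$. Let $\re s\ge0$ and $P=s-\A+B^*TB$. Then
$$\re s\,\|V\|^2+\delta\|BV\|^2\le\re(PV,V)$$
for $V$ in the domain of $\A$. The operator $P$ is invertible if and only if it is bounded below. In that case $\re s\,\|P^{-1}\|\le1$ and $\delta\|P^{-1}B^*\|^2\le\|P^{-1}\|$.
\end{proposition}

\begin{proof}
The first inequality follows from the dissipativity of $\A$, and it gives the bound on $\re s\,\|P^{-1}\|$. The operator $\A-B^*TB$ generates a contraction semigroup. Any point of its spectrum with $\re s\ge0$ is thus a boundary point of the spectrum, hence an approximate eigenvalue. This proves the invertibility criterion. Since $\A^*$ is also dissipative, the first inequality holds for $P^*$. Applied to $V=(P^*)^{-1}G$, it gives $\delta\|B(P^*)^{-1}G\|^2\le\|P^{-1}\|\|G\|^2$. Now take adjoints.
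\end{proof}

\begin{proposition}[Convolution powers]\label{P2}
Let $y$ be positive, integrable and log-convex on $[0,\infty)$, and let $0<\beta<1$. Then
$$y^{*n}(t)\le n\Big(\frac{\|y\|_{L^1}}{1-\beta}\Big)^{n-1}y(\beta t),\qquad n\ge1 .$$
\end{proposition}

\begin{proof}
The function $y$ is nonincreasing. By log-convexity,
$$y(\sigma)\,y(s)\le y(\sigma+\beta s)\,y((1-\beta)s)\qquad\text{whenever }\sigma\ge s\ge0 .$$
Let $t=t_1+\dots+t_n$, with $t_1$ the largest term. Applying this inequality successively with $s=t_2,\dots,t_n$, we obtain
$$\prod_{i=1}^ny(t_i)\le y\Big(t_1+\beta\sum_{i\ge2}t_i\Big)\prod_{i\ge2}y((1-\beta)t_i)\le y(\beta t)\prod_{i\ge2}y((1-\beta)t_i).$$
Integrate in $t_2,\dots,t_n$, and sum over the $n$ possible positions of the largest term.
\end{proof}

\end{document}
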